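\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\begin{center}
{\LARGE\bf The large genus limit of the Willmore energy\\[2mm] for knotted surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract:} We determine how much Willmore energy is needed to knot a surface of large genus in $\R^4$. Among surfaces whose knot group has rank $k$, the infimum of the energy tends to $4\pi(k+1)$ as the genus tends to infinity. This raises Wintgen's lower bound $4\pi k$ by the optimal amount, and it extends the limit $8\pi$ of Kuwert, Li and Sch\"atzle to knotted surfaces. In each fixed genus the infimum lies between $4\pi k$ and $4\pi(k+1)$, so Wintgen's constant is best possible. We also prove that surfaces of large genus in $\R^3$ with energy at most $12\pi-\delta$ are unknotted.
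\end{quote}

\section{Introduction}

By the theorem of F\'ary \cite{Fa} and Milnor \cite{Mi}, a closed curve in $\R^3$ cannot be knotted unless its total curvature exceeds $4\pi$. Milnor also found the exact amount of curvature which a given knot requires: the infimum in the knot class is $2\pi$ times the bridge number. For knotted spheres in $\R^4$, Sunday \cite{Su} bounded the total absolute curvature from below in terms of the knot group.

Recall that the Willmore energy of a closed surface $\Sigma\subset\R^n$ with mean curvature vector $H$ is
\[
\W(\Sigma)=\frac14\int_\Sigma|H|^2\,d\mu ,
\]
and that it is invariant under M\"obius transformations. In 1978 Wintgen \cite{Wi} proved the F\'ary--Milnor type inequality
\begin{equation}\label{wintgen}
\W(\Sigma)\ge 4\pi\rk(\Sigma)
\end{equation}
for closed oriented surfaces embedded in $\R^4$. Here $\rk(\Sigma)$ is the least number of generators of $\pi_1(\R^4\setminus\Sigma)$. This raises the problem of finding the energy which a knot group of given rank really requires, that is, of estimating
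\[
\beta_g(k)=\inf\{\W(\Sigma):\ \Sigma\subset\R^4\text{ closed, connected, orientable, of genus }g,\ \rk(\Sigma)=k\}.
\]
For $k\ge2$ we are not aware of an improvement of \eqref{wintgen}, nor of examples which show that its constant is optimal.

Much more is known when no knotting is prescribed. Kusner \cite{Ku} observed that there are surfaces of every genus with energy below $8\pi$. Kuwert, Li and Sch\"atzle \cite{KLS} proved that the infimum in genus $g$ converges to $8\pi$ as $g\to\infty$, in any codimension. Recently Heller and Heller \cite{HH} identified the minimizers of large genus in $\Sph^3$, and Karpukhin, Kusner, McGrath and Stern \cite{KKMS} constructed non-orientable minimal surfaces of every genus in $\Sph^4$ with area below $8\pi$. In this energy range the knot group is cyclic by \eqref{wintgen}, and blow-up limits have density at most two.

In the present paper we solve the problem in the large genus limit, for every rank. We prove that
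\begin{equation}\label{main}
4\pi k\le\beta_g(k)\le4\pi(k+1)\quad\text{for all }g\ge0,\ k\ge1,
\qquad
\lim_{g\to\infty}\beta_g(k)=4\pi(k+1).
\end{equation}
In particular, the least energy of a surface in $\R^4$ with non-cyclic knot group tends to $12\pi$.

The main work is the lower bound for the limit. Inequality \eqref{wintgen} holds because a height function has, on average, at most $\W/4\pi$ local minima. A small handle looks like a minimal surface and contributes to neither side of this estimate. After an inversion centred near the handle, however, the minimal surface carries the energy $4\pi\Theta$, where $\Theta$ is its density at infinity, and it has strictly fewer than $\Theta$ minima on average. Two steps turn this small loss into the loss of a whole minimum. By a dimension reduction in the manner of Federer, we choose the handle so that $\Theta$ is an integer. By rotating different scales of the surface independently, we round down the average on each scale separately. The limits may have any density, and we do not need to classify them.

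The lower bound also applies in $\R^3$. There the classical threshold for knotting is $8\pi$, see Langevin and Rosenberg \cite{LR}, Morton \cite{Mo}, and Kuiper and Meeks \cite{KM}. For large genus we raise it to $12\pi-\delta$, for any $\delta>0$.

For the upper bound we present a surface as a surface braid of degree $m$, in the sense of Viro and Kamada \cite{Ka}, and collapse it onto an $m$-fold round sphere. Near each branch point the collapsing surface is a rescaled complex curve $(\zeta^2,\varrho\zeta)$, which costs no energy. Lamm and Sch\"atzle \cite{LS} used this way of resolving a branch point to construct counterexamples to rigidity. For curves, the analogous comparison of closed braids with multiply covered circles is central to the theory of elastic knots \cite{GRM,DER,Miu,RM}.

We do not determine $\beta_g(k)$ for fixed $g$, and we do not know whether $12\pi$ is optimal in $\R^3$. The hypothesis of large genus cannot be omitted from the lower bound, since $\beta_0(2)\le4\pi+2\pi^2<12\pi$.

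The paper is organized as follows. Section 2 contains the lower bound and its consequence in $\R^3$. In Section 3 we construct the comparison surfaces and complete the proof of \eqref{main}. Two estimates for the Gauss map are proved in the Appendix.

\section{The lower bound for large genus}

In this section $n\in\{3,4\}$, and a \emph{surface} is a smooth closed connected surface embedded in $\R^n$, orientable or not. We write $A$ for its second fundamental form, $H=\tr A$, and $\mu$ for its area measure. The Gauss equation and the Gauss--Bonnet theorem give
\begin{equation}\label{gauss}
|A|^2=|H|^2-2K,\qquad \int|A|^2\,d\mu=4\W(\Sigma)-4\pi\chi(\Sigma).
\end{equation}

\begin{definition}
The \emph{Morse number} $b(\Sigma)$ is the least number of local minima of a Morse height function on $\Psi(\Sigma)$, where $\Psi$ ranges over all diffeomorphisms of $\R^n\cup\{\infty\}$ with $\infty\notin\Psi(\Sigma)$.
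\end{definition}

\begin{remark}\label{rank}
For $n=4$ we have $\rk(\Sigma)\le b(\Sigma)$. Indeed, a Morse height function induces a handle decomposition of the complement with one $0$-handle and with one $1$-handle for each local minimum, see \cite[Section 6.2]{GS}.
\end{remark}

The main result of this section reads as follows.

\begin{theorem}\label{lower}
For all $\Lambda<\infty$ and $\eps>0$ there is a number $N$ such that every surface $\Sigma\subset\R^n$ with $\W(\Sigma)\le\Lambda$ and $\chi(\Sigma)\le-N$ satisfies
\[
\W(\Sigma)\ge4\pi\big(b(\Sigma)+1\big)-\eps .
\]
\end{theorem}

We use two consequences of Simon's monotonicity identity, see \cite{Si} and \cite[Appendix]{KS}. For $x\in\R^n$, $0<s\le r$ and $0<\kappa\le1$,
\begin{align}
\mu(B_r(x))&\le Cr^2\,\W(\Sigma),\label{area}\\
s^{-2}\mu(B_s(x))&\le(1+\kappa)r^{-2}\mu(B_r(x))+C\kappa^{-1}\int_{B_r(x)}|H|^2\,d\mu.\label{mono}
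\end{align}
We also need the following three published results. Part (ii) is due to Allard and Almgren \cite{AA}, and part (iii) is a special case of \cite[Theorem 3.3]{Wh}. The last result is Theorem 1.1 of Grigor'yan, Netrusov and Yau \cite{GNY}.

\begin{proposition}\label{varifolds}
{\rm(i)} A sequence of surfaces with bounded Willmore energy has a subsequence which converges to an integral varifold \cite{Al}.
{\rm(ii)} The link of a stationary integral $2$-cone is a finite sum of geodesic arcs with integer multiplicities.
{\rm(iii)} The flat chain modulo two associated with a limit as in {\rm(i)} has no boundary.
\end{proposition}

\begin{proposition}\label{gny}
Let $\alpha\neq0$ be a finite Radon measure on $\R^n$ without atoms, and let $l\ge1$. Then there are $l$ annuli $B_{t_i}(x_i)\setminus B_{s_i}(x_i)$, $0\le s_i<t_i$, each of measure at least $c(n)\alpha(\R^n)/l$, such that the sets $B_{2t_i}(x_i)\setminus B_{s_i/2}(x_i)$ are pairwise disjoint.
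\end{proposition}

We begin with the classical count of minima behind \eqref{wintgen}, keeping track of the error. For $v\in\Sph^{n-1}$ and a Borel set $E\subset\R^n$, let $N_\Sigma(v,E)$ be the number of nondegenerate local minima of $\langle\cdot,v\rangle|_\Sigma$ in $E$. With $dv$ the invariant probability measure, we define the measures
\[
\tau_\Sigma(E)=\int N_\Sigma(v,E)\,dv,\qquad
\gamma_\Sigma(E)=\frac1{16\pi}\int_E|H|^2\,d\mu .
\]
If $\nu$ is a unit normal at $x$, then the Hessian of $\langle\cdot,\nu\rangle|_\Sigma$ at $x$ is $A_\nu=\langle A,\nu\rangle$. Let $\det_+Q$ equal $\det Q$ if $Q$ is positive definite, and $0$ otherwise. The area formula for the map $(x,\nu)\mapsto\nu$ on the unit normal bundle gives
\begin{equation}\label{tau}
\tau_\Sigma(E)=\frac1{|\Sph^{n-1}|}\int_E\int_{|\nu|=1}{\det}_+A_\nu\,d\nu\,d\mu .
\end{equation}
If we replace $\det_+A_\nu$ by the upper bound $\frac14\langle H,\nu\rangle_+^2$, we obtain exactly $\gamma_\Sigma(E)$. Hence
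\begin{equation}\label{defect}
\gamma_\Sigma-\tau_\Sigma=D(A)\,\mu,\qquad
D(A)=\frac1{|\Sph^{n-1}|}\int_{|\nu|=1}\Big(\frac14\langle\tr A,\nu\rangle_+^2-{\det}_+A_\nu\Big)d\nu\ \ge0 .
\end{equation}
The function $D$ is continuous, homogeneous of degree two and invariant under isometries. If neither the trace nor the tracefree part of $A$ vanishes, then $D(A)>0$, because in that case there is a $\nu$ with $\langle\tr A,\nu\rangle>0$ for which $A_\nu$ has distinct eigenvalues. Almost every height function is Morse, so
\begin{equation}\label{basic}
b(\Sigma)\le\tau_\Sigma(\R^n)\le\gamma_\Sigma(\R^n)=\W(\Sigma)/4\pi .
\end{equation}

The next proposition says that the average may be rounded down separately at each concentration point.

\begin{proposition}\label{round}
Let $\Sigma_j$ be surfaces in a fixed ball with $\W(\Sigma_j)\le\Lambda$ and $b(\Sigma_j)=b$. Assume that $\gamma_{\Sigma_j}\to\gamma$ and $\tau_{\Sigma_j}\to\tau$ weakly. Then for every finite set $Y\subset\R^n$,
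\[
b\le\big\lfloor\tau(\R^n\setminus Y)\big\rfloor+\sum_{y\in Y}\big\lfloor\tau(\{y\})\big\rfloor .
\]
\end{proposition}

\begin{proof}
Put $m_*=\tau(\R^n\setminus Y)$ and $m_y=\tau(\{y\})$. Fix $\theta>0$ such that
\[
m_i+\theta\le(1-\theta)(\lfloor m_i\rfloor+1)\qquad\text{for all }i\in Y\cup\{*\}.
\]
Let $t>0$ be so small that the closed balls $\bar B_t(y)$, $y\in Y$, are disjoint and $\tau(\bar B_t(y))<m_y+\theta$. For $L\ge1$ and $s=te^{-L}$ we set
\[
E_y=B_s(y),\qquad E_0=\bigcup_{y\in Y}B_t(y)\setminus B_s(y),\qquad E_*=\R^n\setminus\bigcup_{y\in Y}B_t(y).
\]
For large $j$ we have $\tau_{\Sigma_j}(E_i)\le m_i+\theta$ for $i\in Y\cup\{*\}$. By Markov's inequality the sets
\[
U_i=\{v:\ N_{\Sigma_j}(v,E_i)\le\lfloor m_i\rfloor\}
\]
have measure at least $\theta$. Averaging over $SO(n)^Y$, we find rotations $Q_y$ such that $U=U_*\cap\bigcap_yQ_yU_y$ has measure at least $\theta^{|Y|+1}$.

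Write $Q_y=\exp X_y$ with $X_y$ skew-symmetric and $|X_y|\le C$. Choose a smooth function $\eta$ which equals $1$ near $(-\infty,\log s]$ and $0$ near $[\log t,\infty)$, with $|\eta'|+|\eta''|\le C/L$. We define
\[
\Phi(x)=y+\exp\big(\eta(\log|x-y|)X_y\big)(x-y)\quad\text{on }B_t(y),\qquad\Phi(x)=x\quad\text{on }E_* .
\]
This is a diffeomorphism which preserves each $E_i$, and
\[
|D\Phi|+|D\Phi^{-1}|\le C,\qquad|D^2\Phi(x)|\le\frac C{L|x-y|}\quad\text{on }B_t(y)\setminus B_s(y).
\]
Since $\Phi$ acts on $E_y$ as the rotation $Q_y$ about $y$, we have
\begin{equation}\label{good}
N_{\Phi(\Sigma_j)}(v,E_i)\le\lfloor m_i\rfloor\qquad\text{for }v\in U,\ i\in Y\cup\{*\}.
\end{equation}

It remains to exclude minima in $E_0$. Pulled back to $\Sigma_j$, the second fundamental form of $\Phi(\Sigma_j)$ in a unit normal direction $\nu$ is $\langle D^2\Phi+D\Phi\,A,\nu\rangle$. Its trace with respect to the metric of $\Sigma_j$ is at most $C(|D^2\Phi|+|H|)$. If the form is positive definite, its determinant is bounded by the square of this trace. The two metrics are uniformly equivalent, so \eqref{tau} gives
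\[
\tau_{\Phi(\Sigma_j)}(E_0)\le C\int_{E_0}\big(|H|^2+|D^2\Phi|^2\big)d\mu_j
\le C\gamma_{\Sigma_j}(E_0)+\frac{C|Y|\Lambda}L .
\]
In the last step we applied \eqref{area} on dyadic annuli. Now
$\limsup_j\gamma_{\Sigma_j}(E_0)\le\sum_y\gamma(\bar B_t(y)\setminus\{y\})$, which tends to zero with $t$. Hence $\tau_{\Phi(\Sigma_j)}(E_0)<\theta^{|Y|+1}$ if $t$ is small, $L$ is large and then $j$ is large. So there is a $v\in U$ whose height function on $\Phi(\Sigma_j)$ is Morse and has no local minimum in $E_0$. The claim follows from \eqref{good}.
\end{proof}

\begin{definition}
A sequence of surfaces $\Sigma_j$ with bounded Willmore energy is \emph{almost minimal} if it converges to a varifold $V$ and
\[
\int_Z|H|^2\,d\mu_j\to0\qquad\text{for every compact }Z\subset\R^n\setminus\{0\}.
\]
It is \emph{curved} if there is a $c>0$ such that the sets
\[
G_j=\{x\in\Sigma_j:\ |x|\le1/c,\ c\le|A(x)|\le1/c\}
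\]
have area at least $c$. A \emph{blow-up} of a sequence is obtained from a subsequence by translating and dilating each of its members.
\end{definition}

For an almost minimal sequence, \eqref{area} gives $\int_{B_r}|H|\,d\mu_j\le Cr$, and hence $\int_{B_R}|H|\,d\mu_j\to0$ for every $R$. Thus $V$ is a stationary integral varifold in $\R^n$. We call
\[
\Theta=\lim_{R\to\infty}\frac{\|V\|(B_R)}{\pi R^2}<\infty
\]
the \emph{density} of the sequence. By monotonicity, $\|V\|(\bar B_r(x))\le\pi\Theta r^2$ for all balls.

\begin{proposition}\label{drop}
If $\Sigma_j$ is almost minimal and curved and its density $\Theta$ is an integer, then
\[
\limsup_{j\to\infty}\big(\W(\Sigma_j)-4\pi b(\Sigma_j)\big)\ge4\pi .
\]
\end{proposition}

\begin{proof}
We pass to subsequences freely. By \eqref{basic} we may assume that $b(\Sigma_j)=b$ is constant and that $\W(\Sigma_j)$ converges.

The images of $\mu_j|_{G_j}$ under $x\mapsto(x,T_x\Sigma_j,A(x))$ are supported in a fixed compact set of triples $(x,P,A)$. They converge weakly to a measure $\lambda\ne0$. For $\lambda$-almost every triple we have $x\in\spt\|V\|\setminus\{0\}$, $A\neq0$ and $\tr A=0$, the last because $\int_{G_j}|H|\,d\mu_j\to0$. For $a\in\R^n$ put
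\[
\xi(x,P)=\frac{(x-a)^\perp}{|x-a|^2},
\]
where $\perp$ denotes the component normal to $P$. The planes $x+P$ and the set $\spt\|V\|$ have Lebesgue measure zero. By Fubini's theorem we can therefore choose $a\notin\spt\|V\|\cup\{0\}$ such that $\xi\ne0$ holds $\lambda$-almost everywhere. Then $A+2\xi\langle\cdot,\cdot\rangle$ has nonzero trace and nonzero tracefree part, so that
\begin{equation}\label{positive}
\int D\big(A+2\xi\langle\cdot,\cdot\rangle\big)\,d\lambda>0 .
\end{equation}

Letting $s\to0$ in \eqref{mono} at points of $\Sigma_j$, we see that $\Sigma_j$ stays a definite distance away from $a$. Let $I(x)=(x-a)/|x-a|^2$. The surfaces $I(\Sigma_j)$ lie in a fixed ball and have the same energy and Morse number as $\Sigma_j$. We may assume that $\gamma_{I(\Sigma_j)}\to\gamma$ and $\tau_{I(\Sigma_j)}\to\tau\le\gamma$. Up to an isometry, the second fundamental form of $I(\Sigma_j)$ at $I(x)$ is
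\[
|x-a|^2\big(A+2\xi\langle\cdot,\cdot\rangle\big),
\]
and its area element is $|x-a|^{-4}d\mu_j$.

Let $Y=\{I(0),I(\infty)\}$ and $0\le f\in C^0_c(\R^n\setminus Y)$. Then $f\circ I$ has compact support in $\R^n\setminus\{0,a\}$. Using \eqref{defect} we obtain
\begin{align*}
\int f\,d\gamma&=\lim_{j\to\infty}\frac1{16\pi}\int(f\circ I)\,|H+4\xi|^2\,d\mu_j=\frac1\pi\int(f\circ I)\,|\xi|^2\,dV,\\
\int f\,d(\gamma-\tau)&=\lim_{j\to\infty}\int(f\circ I)\,D\big(A+2\xi\langle\cdot,\cdot\rangle\big)\,d\mu_j
\ge\int(f\circ I)\,D\big(A+2\xi\langle\cdot,\cdot\rangle\big)\,d\lambda .
\end{align*}
The monotonicity formula for $V$ with centre $a\notin\spt\|V\|$ gives $\int|\xi|^2dV=\pi\Theta$. Letting $f\nearrow1$ and using \eqref{positive}, we find
\[
\tau(\R^n\setminus Y)<\gamma(\R^n\setminus Y)=\Theta .
\]
Since $\Theta$ is an integer, Proposition \ref{round} yields
\[
b\le\Theta-1+\gamma(Y)=\gamma(\R^n)-1=\frac1{4\pi}\lim_{j\to\infty}\W(\Sigma_j)-1 .\qedhere
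\]
\end{proof}

The next two propositions produce sequences to which this result applies. From now on we write $\alpha_j=|A|^2\mu_j$.

\begin{proposition}\label{curved}
Let $\Sigma_j$ be almost minimal with density $\Theta$, and assume that $\limsup_j\alpha_j(Z)>0$ for some compact $Z\subset\R^n\setminus\{0\}$. Then $\Sigma_j$ has a curved, almost minimal blow-up of density at most $\Theta$.
\end{proposition}

\begin{proof}
After passing to a subsequence, there are $\eps>0$ and a ball with $0\notin\bar B_{5\varrho}(x)$ and $\alpha_j(B_\varrho(x))\ge\eps$. Choose $M$ so that $B_2$ can be covered by $M$ balls of radius $1/2$ with centres in $B_2$. We may assume that $M\eps\le\eps_0$, where $\eps_0$ is the constant of Theorem \ref{gaussmap}.

Suppose that $\alpha_j(B_r(y))\ge\eps$ and $\alpha_j(B_{2r}(y))>\eps_0$. Then some ball of radius $r/2$ with centre in $B_{2r}(y)$ has measure at least $\eps$. We repeat this step, starting from $B_\varrho(x)$. The process stops because $\Sigma_j$ is smooth. It yields $r_j\le\varrho$ and points $y_j$ with
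\[
B_{2r_j}(y_j)\subset B_{4\varrho}(x),\qquad\alpha_j(B_{r_j}(y_j))\ge\eps,\qquad\alpha_j(B_{2r_j}(y_j))\le\eps_0 .
\]
For the surfaces $\Sigma_j'=(\Sigma_j-y_j)/r_j$, Theorem \ref{gaussmap}(i) gives
\[
\eps\le o(1)+C\int_{B_2}|A|\,d\mu_j' .
\]
By \eqref{area}, the set $\{|A|<c\}$ contributes at most $Cc\sup_j\W(\Sigma_j)$ to this integral. The set $\{|A|>1/c\}$ contributes at most $c\eps_0$. For small fixed $c$ the remaining part of $\Sigma_j'\cap B_2$ therefore has area bounded from below. So $\Sigma_j'$ is curved, after finitely many terms are discarded.

If $r_j\not\to0$, a subsequence of $\Sigma_j$ itself is curved and we are done. If $r_j\to0$, a subsequence of $\Sigma_j'$ is almost minimal. For fixed $R$ and $\kappa$, inequality \eqref{mono} gives
\[
R^{-2}\mu_j'(B_R)\le(1+\kappa)\varrho^{-2}\mu_j(B_\varrho(y_j))+o(1)\le(1+\kappa)\pi\Theta+o(1).
\]
Hence its density is at most $\Theta$.
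\end{proof}

\begin{proposition}\label{integer}
Every curved, almost minimal sequence has a curved, almost minimal blow-up of integer density.
\end{proposition}

\begin{proof}
Assume that the density $\Theta$ is not an integer. It suffices to find a curved, almost minimal blow-up of density at most $\lfloor\Theta\rfloor$, since this step can be repeated only finitely often without reaching an integer.

Let $V_\infty$ be a tangent cone at infinity of the limit $V$. Its link is a geodesic net of total length $2\pi\Theta$, by Proposition \ref{varifolds}(ii). This net is not a sum of great circles with integer multiplicities. Hence it has a vertex $y$ at which two opposite directions $\pm e$ carry different multiplicities $m_+\ne m_-$, one of which may be zero. The tangent cone $T$ of $V_\infty$ at $y$ is a finite sum of half-planes with common boundary line $\ell=\R y$.

As $y\ne0$, a diagonal argument gives an almost minimal blow-up $\Sigma_j'$ which converges to $T$. Its density $\Theta_T$ is the density of $V_\infty$ at $y$, so $\Theta_T\le\Theta$. It is also half the sum of the multiplicities of the half-planes, and this sum is even by Proposition \ref{varifolds}(iii). Thus $\Theta_T\le\lfloor\Theta\rfloor$.

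Choose $\varphi\in C_c^1(\R^n\setminus\{0\})$ with $\int_\ell\varphi\ne0$. Let $\psi$ be a smooth function on the Grassmannian which equals $1$ at the plane spanned by $\ell$ and $e$, and $0$ at all other tangent planes of $T$. The divergence theorem for the tangent field $\varphi(x)\psi(T_x\Sigma_j')e^\top$ gives
\[
\Big|\int\psi(T_x\Sigma_j')\langle\nabla\varphi,e^\top\rangle\,d\mu_j'\Big|\le C\int_{\spt\varphi}|A|\,d\mu_j' .
\]
The left-hand side converges to $|(m_+-m_-)\int_\ell\varphi|>0$. By \eqref{area} and the Cauchy--Schwarz inequality, Proposition \ref{curved} applies to $\Sigma_j'$ with $Z=\spt\varphi$. It provides the required blow-up.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Suppose that the theorem is false. Then there are surfaces $\Sigma_j$ with
\begin{equation}\label{contra}
\W(\Sigma_j)\le\Lambda,\qquad\chi(\Sigma_j)\to-\infty,\qquad\W(\Sigma_j)-4\pi b(\Sigma_j)\le4\pi-\eps .
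\end{equation}
These conditions are inherited by blow-ups. We will find a blow-up which satisfies the hypotheses of Proposition \ref{curved}. Propositions \ref{curved}, \ref{integer} and \ref{drop} then contradict \eqref{contra}.

By \eqref{gauss} we have $\alpha_j(\R^n)\to\infty$. We apply Proposition \ref{gny} with $l=\lfloor\alpha_j(\R^n)^{1/2}\rfloor$ and select the annulus whose enlargement has the least Willmore energy. After a translation we obtain annuli $F_j=B_{t_j}\setminus B_{s_j}$ with
\begin{equation}\label{annuli}
\alpha_j(F_j)\to\infty,\qquad\int_{B_{2t_j}\setminus B_{s_j/2}}|H|^2\,d\mu_j\to0 .
\end{equation}
As $\alpha_j$ has no atoms, we may assume that $s_j>0$. Put
\[
m_j=\sup_{r>0}\alpha_j\big(F_j\cap(B_{2r}\setminus B_r)\big).
\]
After passing to a subsequence there are two cases.

\underline{Case 1:} $m_j\to\infty$.

Choose $r_j$ such that $F_j'=F_j\cap(B_{2r_j}\setminus B_{r_j})$ satisfies $\alpha_j(F_j')\to\infty$. This set is covered by $C\theta_j^{-n}$ balls of radius $\theta_jr_j$ with centres in $F_j'$. If $\theta_j\to0$ slowly enough, one of these balls, with centre $x_j$, has measure at least $1$. Moreover $B_{r_j/2}(x_j)\subset B_{2t_j}\setminus B_{s_j/2}$. By \eqref{annuli}, a subsequence of
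\[
(\Sigma_j-x_j)/(\theta_jr_j)+2e_1
\]
is almost minimal, and Proposition \ref{curved} applies with $Z=\bar B_1(2e_1)$.

\underline{Case 2:} $m_j$ is bounded.

If $L_j\to\infty$ slowly enough, then $\alpha_j(B_{t_j/L_j}\setminus B_{L_js_j})\to\infty$. By Theorem \ref{gaussmap}(ii), for large $j$ there is a radius $r_j\in[L_js_j/2,\,t_j/L_j]$ with $\alpha_j(B_{2r_j}\setminus B_{r_j})>\eps_1(\Lambda)$. By \eqref{annuli}, the energy of $\Sigma_j/r_j$ in $B_{2L_j}\setminus B_{1/L_j}$ tends to zero. So a subsequence of $\Sigma_j/r_j$ is almost minimal, and Proposition \ref{curved} applies with $Z=\bar B_2\setminus B_1$.
\end{proof}

In codimension one the theorem has the following consequence.

\begin{corollary}
For every $\delta>0$ there is a $g_0$ such that every surface $\Sigma\subset\R^3$ of genus at least $g_0$ with $\W(\Sigma)\le12\pi-\delta$ is unknotted, that is, isotopic in $\Sph^3$ to the standard surface of its genus.
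\end{corollary}

\begin{proof}
Theorem \ref{lower} with $\eps=\delta/2$ gives $b(\Sigma)=1$. After a diffeomorphism of $\Sph^3$ and a change of sign, some Morse height function therefore has only one local maximum on $\Sigma$. Such a surface is unknotted \cite{Mo}, for the following reason. Below the maximum, the sublevel sets in both complementary regions grow by handles of index at most one. Passing the maximum does not change the bounded region, and it attaches a ball along a disc to the other region in $\Sph^3$. So both regions are handlebodies, and Waldhausen's theorem \cite{Wa} applies.
\end{proof}

\section{Sharpness results}

We now construct knotted surfaces of small energy in $\R^4$. We identify $\Sph^2\times\C$ with the complement of a line in $\R^4=\R^3\times\R$ by means of
\[
\Psi(p,w)=(e^{\operatorname{Re}w}p,\operatorname{Im}w).
\]
A \emph{closed surface braid} of degree $m$ is a closed surface $S\subset\Sph^2\times\C$ whose projection to $\Sph^2$ is a simple $m$-fold branched covering. We use the following facts, for which we refer to Kamada's book \cite{Ka}.

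Up to isotopy, $S$ is determined by its monodromies $w_1,\dots,w_l$ around the branch values. These are conjugates of $\sigma_1^{\pm1}$ in the braid group on $m$ strands with $w_1\cdots w_l=1$, and every such system occurs. We may therefore assume that, in normal coordinates around each branch value, $S$ consists of $m-2$ constant sheets and of $\{(\zeta^2,\zeta)\}$ or $\{(\zeta^2,\bar\zeta)\}$. The knot group is
\begin{equation}\label{group}
\pi_1(\R^4\setminus\Psi(S))=\langle x_1,\dots,x_m\mid w_i(x_h)=x_h\ \text{for all }i,h\rangle,
\end{equation}
where braids act on the free group by Artin's automorphisms. By the theorem of Viro and Kamada, every closed oriented surface in $\R^4$ is isotopic to some $\Psi(S)$. The least possible degree is its \emph{braid index}.

\begin{theorem}\label{flatten}
If $S$ is a closed surface braid of degree $m$, then for every $\eps>0$ there is a surface isotopic to $\Psi(S)$ with Willmore energy at most $4\pi m+\eps$. In particular, the infimum of $\W$ in the isotopy class of a closed oriented surface in $\R^4$ is at most $4\pi$ times its braid index.
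\end{theorem}

\begin{proof}
The embeddings $f_\varrho:S\to\R^4$, $f_\varrho(p,w)=\Psi(p,\varrho w)$, $0<\varrho\le1$, are isotopic to each other. Fix a small $\delta>0$ and remove from $S$ the $l$ discs $\{|\zeta|<\delta\}$ around the branch points. On the remainder, $f_\varrho$ converges smoothly to an immersion into the unit sphere which covers each point at most $m$ times. The energy of this part thus has a limit which is at most $4\pi m$.

Now consider a branch point over $p\in\Sph^2$, and put $F(z,w)=\Psi(\exp_pz,w)$. The differential $DF(0)$ is an isometry. The image of the removed disc is $F(P_\varrho)$, where
\[
P_\varrho=\{(\zeta^2,\varrho\zeta):\ |\zeta|<\delta\}
\]
or its mirror image. This is part of the rescaled graph used in \cite[Section 3.1]{LS}. It is minimal and satisfies $\int|A|^2d\mu\le4\pi$. For $\varrho\le\delta$ it lies in $B_{2\delta^2}$ and has area at most $3\pi\delta^4$.

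The second fundamental form of $F(P_\varrho)$ is the normal part of $D^2F+DF\,A$, and its metric differs from that of $P_\varrho$ by $O(\delta^2)$. As $\tr A=0$, the mean curvature of $F(P_\varrho)$ is bounded by $C+C\delta^2|A|$. Hence its energy is at most $C\delta^4$. Altogether
\[
\limsup_{\varrho\to0}\W(f_\varrho(S))\le4\pi m+Cl\delta^4,
\]
and $\delta$ is arbitrarily small.
\end{proof}

\subsection{Knot groups of prescribed rank}

We need surface braids of every genus whose degree exceeds the rank of the group by only one. Tanaka \cite{Ta} obtained examples of this kind from colourings, and we give a direct construction along the same lines.

Let $k\ge1$, $g\ge0$ and $m=k+1$. The cubes $\sigma_1^3,\dots,\sigma_k^3$ of the standard generators induce generators of the symmetric group. Hence there are products $u_1=1,u_2,\dots,u_k$ of these cubes such that $v_i=u_i\sigma_1u_i^{-1}$ induces the transposition $(i,i+1)$. Let $S_{g,k}$ be the closed surface braid with the monodromies
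\[
v_1,v_1^{-1},\dots,v_k,v_k^{-1},
\]
followed by $g$ further pairs $v_1,v_1^{-1}$. It is connected and orientable. Its Euler characteristic is $2m-2k-2g=2-2g$.

We claim that its group has rank $k$. The relation which comes from $v_1=\sigma_1$ in \eqref{group} is $x_1=x_2$, so the rank is at most $k$.

For the opposite inequality consider $\Gamma=\mathbb F_3^{k-1}\rtimes\{\pm1\}$, where $-1$ acts by negation. The elements $R_c=(c,-1)$ satisfy $R_cR_dR_c^{-1}=R_{2c-d}$. Thus $\sigma_i$ acts on tuples $(R_{c_1},\dots,R_{c_m})$ by
\[
(c_i,c_{i+1})\mapsto(2c_i-c_{i+1},\,c_i).
\]
The cube of this map is the identity over $\mathbb F_3$. The tuple
\[
(c_1,\dots,c_m)=(0,0,e_1,\dots,e_{k-1})
\]
is fixed by $\sigma_1$ and by all cubes, and hence by all $v_i$. By \eqref{group}, the assignment $x_h\mapsto R_{c_h}$ defines a homomorphism from the knot group onto $\Gamma$.

Any generating set of $\Gamma$ contains some $R_c$. After multiplying the other generators by $R_c$ where necessary, we may assume that they lie in $\mathbb F_3^{k-1}$. They must then span this space. So $\Gamma$ needs at least $k$ generators, which proves the claim.

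We can now prove the result announced in the Introduction.

\begin{theorem}\label{limit}
For all $k\ge1$ and $g\ge0$ we have $4\pi k\le\beta_g(k)\le4\pi(k+1)$, and
\[
\lim_{g\to\infty}\beta_g(k)=4\pi(k+1).
\]
The infimum of $\W$ in the isotopy class of $\Psi(S_{g,k})$ has the same limit.
\end{theorem}

\begin{proof}
The bound $\beta_g(k)\ge4\pi k$ is \eqref{wintgen}; it also follows from \eqref{basic} and Remark \ref{rank}. The upper bounds follow from Theorem \ref{flatten}, applied to $S_{g,k}$. Finally, let $\eps>0$ and $\Lambda=4\pi(k+1)$. By Theorem \ref{lower} and Remark \ref{rank}, every surface of sufficiently large genus and of rank at least $k$ has energy at least $4\pi(k+1)-\eps$.
\end{proof}

Letting $k\to\infty$, we see that the factor $4\pi$ in \eqref{wintgen} cannot be increased in any genus, not even at the expense of an additive constant.

\subsection{Knotted spheres}

We finally show that the limit value in Theorem \ref{limit} is not a lower bound in small genus, even for knotted surfaces.

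Rotate the half-space $\{x_1\ge0,\ x_2=0\}\subset\R^4$ about its boundary plane. In the half-plane $x_4=0$ consider the half-circle of radius $\sqrt2+1$ about the origin and the unit circle about $(\sqrt2,0,0,0)$. They generate a round sphere and a Clifford torus, of total energy $4\pi+2\pi^2$. The two curves meet only at $(\sqrt2+1,0,0,0)$, where they are tangent. Near this point they are graphs $u_1,u_2$ over their common tangent line, with values in the normal plane within the half-space.

As $\delta\to0$, the rescaled functions $\delta^{-2}u_i(\delta\,\cdot)$ converge smoothly to two different parabolas. Let $p\ge3$ be odd. On $[-\delta,\delta]$ we can therefore replace the two graphs by two disjoint graphs which make $p$ half twists around each other and whose second derivatives are bounded independently of $\delta$. This changes the energy of the generated surface by $O(\delta)$.

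Since $p$ is odd, the result is a single arc, knotted as the $(2,p)$-torus knot. It generates an embedded sphere, and by Artin's theorem \cite{Ar} the group of this sphere is that of the torus knot. These groups have rank two and are pairwise non-isomorphic. We have proved the following.

\begin{theorem}
For every $\eps>0$ there are infinitely many pairwise non-isotopic spheres in $\R^4$ with $\rk(\Sigma)=2$ and $\W(\Sigma)\le4\pi+2\pi^2+\eps$. In particular,
\[
\beta_0(2)<12\pi=\lim_{g\to\infty}\beta_g(2).
\]
\end{theorem}

\appendix
\section*{Appendix}
\section{Estimates for the Gauss map}

The following estimates use that a Gauss map of small area misses a large part of its target. This idea is familiar from the work of M\"uller and \v Sver\'ak \cite{MS}. The version below needs no parametrization of the surface. We regard surfaces in $\R^3$ as surfaces in $\R^4$.

\begin{theorem}\label{gaussmap}
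There are absolute constants $\eps_0>0$ and $C<\infty$, and for each $\Lambda$ there is an $\eps_1(\Lambda)>0$, such that the following holds for every surface $\Sigma\subset\R^4$.

{\rm(i)} If $\int_{B_2}|A|^2d\mu\le\eps_0$, then
\[
\int_{B_1}|A|^2\,d\mu\le\int_{B_2}|H|^2\,d\mu+C\int_{B_2}|A|\,d\mu .
\]

{\rm(ii)} If $\W(\Sigma)\le\Lambda$, $0<s<t$ and $\int_{B_{2r}\setminus B_r}|A|^2d\mu\le\eps_1(\Lambda)$ for all $r\in[s/2,t]$, then
\[
\int_{B_t\setminus B_s}|A|^2\,d\mu\le4\Lambda+2\pi .
\]
\end{theorem}

\begin{proof}
Let $\hat\Sigma$ be the orientation double cover of $\Sigma$. The Grassmannian of oriented planes in $\R^4$ is a product of two spheres, so the Gauss map has two components $G_\pm:\hat\Sigma\to\Sph^2$. With $\omega$ the area form of the suitably oriented unit spheres, we have (see \cite{HO})
\[
|dG_\pm|\le C|A|,\qquad G_+^*\omega+G_-^*\omega=2K\,d\mu .
\]
Fix a smooth non-increasing function $\phi$ with $\phi=1$ on $[0,1]$ and $\phi=0$ on $[2,\infty)$, and put $\phi_r(x)=\phi(|x|/r)$. For $G=G_\pm$ and a regular value $q$ of $G$ define
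\[
u_r(q)=\sum_{x\in G^{-1}(q)}\phi_r(x)\operatorname{sign}\det dG(x).
\]
By the area formula, the mean value of $u_r$ is $\bar u_r=\frac1{4\pi}\int_{\hat\Sigma}\phi_r\,G^*\omega$. It depends continuously on $r$, and
\begin{equation}\label{K}
\int_\Sigma\phi_rK\,d\mu=\pi(\bar u_r^++\bar u_r^-).
\end{equation}
For every $1$-form $\vartheta$ on $\Sph^2$, the area formula and Stokes' theorem give
\[
\int_{\Sph^2}u_r\,d\vartheta=-\int_{\hat\Sigma}d\phi_r\wedge G^*\vartheta .
\]
Hence $u_r$ has bounded variation, and the Poincar\'e inequality yields
\begin{equation}\label{poincare}
\int_{\Sph^2}|u_r-\bar u_r|\le\frac Cr\int_{B_{2r}\setminus B_r}|A|\,d\mu .
\end{equation}

(i) For small $\eps_0$, the part of $\hat\Sigma$ over $B_2$ has a $G$-image of area at most $2\pi$. So $u_1=0$ on at least half of the sphere, and \eqref{poincare} gives $|\bar u_1|\le C\int_{B_2}|A|\,d\mu$. The claim follows from \eqref{K} and $|A|^2=|H|^2-2K$.

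(ii) Let $r\in[s/2,t]$. The function $u_r$ takes integer values outside the $G$-image of the part of $\hat\Sigma$ over $B_{2r}\setminus B_r$. For small $\eps_1$ this image has area at most $2\pi$. By \eqref{poincare} and \eqref{area},
\[
\operatorname{dist}(\bar u_r,\mathbb Z)\le C\sqrt{\Lambda\eps_1}\le\tfrac14
\]
if $\eps_1$ is small in terms of $\Lambda$. By continuity the nearest integer does not depend on $r$, so $|\bar u_t-\bar u_{s/2}|\le\frac12$. The function $\phi_t-\phi_{s/2}$ takes values in $[0,1]$ and equals $1$ on $B_t\setminus B_s$. With \eqref{K} we conclude that
\[
\int_{B_t\setminus B_s}|A|^2\,d\mu\le\int(\phi_t-\phi_{s/2})(|H|^2-2K)\,d\mu\le4\Lambda+2\pi .\qedhere
\]
\end{proof}

\end{document}
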